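\documentclass[12pt,oneside]{amsart}

\usepackage{hyperref}
\usepackage[scale=0.7]{geometry}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[Helly numbers of differences of lattices]{Helly numbers of differences of lattices by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Loera, La Haye, Oliveros and Rold\'an-Pensado extended Doignon's theorem by showing that the complement in $\Z^d$ of $k$ translated sublattices has Helly number at most $C_k2^d$. Their constant $C_k$ comes from a multicolor Ramsey number. We give a short, self-contained proof that needs no Ramsey theory: each deleted sublattice adds one bit to the usual parity argument. The proof yields $C_k=2^k$, and we show that this constant is optimal. For one deleted sublattice we obtain the sharp bound $2^{d+1}-2$.
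\end{abstract}

\maketitle

\section{Introduction}

Helly's theorem \cite{Helly} says that when finitely many convex sets in $\R^d$ have no common point, some $d+1$ or fewer of them already have none. Doignon \cite{Doignon}, and later Bell \cite{Bell} and Scarf \cite{Scarf}, found that the same is true of common \emph{integer} points, with $2^d$ in place of $d+1$. The question makes sense for every $S\subseteq\R^d$. The \emph{$S$-Helly number} $h(S)$ is the least positive integer $h$ such that every finite family of convex sets with no common point in $S$ has a subfamily of at most $h$ members with no common point in $S$. We refer to \cite{survey} for a survey.

De Loera, La Haye, Oliveros and Rold\'an-Pensado \cite[Theorem 1.4]{DLOR} proved that if $S$ is obtained by deleting $k$ translated sublattices from $\Z^d$, then $h(S)\le C_k2^d$, where $C_k$ depends only on $k$. Their proof starts from Hoffman's description of $h(S)$ by empty polytopes \cite{Hoffman}. It then passes to a large parity class of vertices, colors each pair in that class by a sublattice containing its midpoint, finds a monochromatic triangle by Ramsey's theorem, and rules that triangle out. The resulting constant is $C_k=R_k-1$, where $R_k$ is the $k$-color Ramsey number of the triangle. This is the only proof we know of, and a bound of this Ramsey type is still the one quoted in \cite{AD}. Another argument, due to De Loera, La Haye, Rolnick and Sober\'on \cite{DLRS}, also handles a quantitative version of the problem, but for $h(S)$ it gives $(2^{k+1}+1)^d$, which is not of the form $C_k2^d$.

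\subsection*{The extension of Doignon's theorem with the best constant}

Throughout, $d\ge1$, and a \emph{translated sublattice} is a coset in $\Z^d$ of a subgroup of any rank. We prove the theorem of \cite{DLOR} in the following stronger form.

\begin{theorem}\label{thm:main}
If $L_1,\dots,L_k$ are translated sublattices of $\Z^d$, then
\[
h\bigl(\Z^d\setminus(L_1\cup\dots\cup L_k)\bigr)\le 2^{k}\,2^{d}.
\]
\end{theorem}

The idea is to color points instead of pairs. Doignon's bound comes from recording $d$ bits about each point, the parities of its coordinates. We record one more bit for each $L_i$, chosen so that points with equal bits cannot have their midpoint in $L_i$. A single application of the pigeonhole principle then finishes the count.

The proof relies on no outside result. In particular, it assumes neither Hoffman's theorem nor Doignon's, which is the case $k=0$. For $k=2$ and $k=3$ the constant drops from $5$ and $16$ to $4$ and $8$, and Example \ref{ex:sharp} shows that for every $k$ the value $2^k$ is the smallest that works in all dimensions.

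\subsection*{A sharp bound for one sublattice}

Theorem 1.2 of \cite{DLOR} states that $h(\Z^2\setminus L)\le6$ for a proper sublattice $L$. It is proved there separately, by a planar case analysis based on the quantitative Doignon theorem of \cite{ABDL}. A few lines added to our count give this result in every dimension.

\begin{theorem}\label{thm:one}
If $L$ is a translated sublattice of $\Z^d$, then $h(\Z^d\setminus L)\le 2^{d+1}-2$. Equality holds for $L=2\Z^d$.
\end{theorem}

Section \ref{sec:tools} contains the two lemmas we need, and Section \ref{sec:diff} contains the proofs of the theorems and the example. The results of \cite{DLOR} on dense sets, modules and colorful versions are not treated here.

\section{Tools to bound Helly numbers}\label{sec:tools}

The first lemma supplies the extra bit. It is the new ingredient, and it takes the place of Ramsey's theorem. It strengthens the observation in \cite{DLOR} that three points outside $L$ cannot have all three of their midpoints in $L$.

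\begin{lemma}\label{lem:color}
Let $L$ be a translated sublattice of $\Z^d$. The points of $\Z^d\setminus L$ can be colored red and blue so that any two whose midpoint lies in $L$ have different colors.
\end{lemma}

\begin{proof}[\bf Proof]
Translate so that $L$ is a subgroup. Then $\Z^d\setminus L$ is a union of cosets of $2L$, and negation permutes these cosets. It fixes none of them, since $x+2L=-x+2L$ means $2x\in2L$, that is, $x\in L$. So the cosets form pairs $\{C,-C\}$. In each pair, color one coset red and the other blue. If $\frac12(x+y)\in L$, then $y\in-(x+2L)$, so $x$ and $y$ have different colors.
\end{proof}

The second lemma passes from convex sets to points.

\begin{definition}
A finite set $X\subseteq S$ is \emph{empty in $S$} if no convex combination of the points of $X$ with at least two nonzero coefficients belongs to $S$.
\end{definition}

These are the vertex sets of the $S$-vertex-polytopes of \cite{DLOR}, and the statement below is due to Hoffman \cite{Hoffman}. Our proof adapts Bell's method of pushing half-spaces outward until each meets a lattice point \cite{Bell}; see also \cite{ABDL,AGPSW}. We push the convex sets themselves, so no reduction to half-spaces is needed. For this we use distance functions, a familiar tool in proofs of Helly's theorem \cite{RS}.

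\begin{lemma}\label{lem:empty}
Let $S\subseteq\Z^d$ and $N\ge1$. If every set that is empty in $S$ has at most $N$ points, then $h(S)\le N$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $K_1,\dots,K_m$, with $m\ge2$, be a minimal family of convex sets having no common point in $S$. It suffices to find an empty set of $m$ points. By minimality there are points $p_i\in S\cap\bigcap_{j\ne i}K_j$. Shrinking $K_i$ to $\conv\{p_j:j\ne i\}$, we may assume that each $K_i$ is compact.

For $i=1,\dots,m$ in turn, we enlarge $K_i$ to a set $U_i$ without giving the family a common point in $S$. At step $i$, the set
\[
T_i=S\cap U_1\cap\dots\cap U_{i-1}\cap K_{i+1}\cap\dots\cap K_m
\]
contains $p_i$ and misses $K_i$. Since $T_i\subseteq\Z^d$ and $K_i$ is compact, $T_i$ has a point $x_i$ nearest to $K_i$, at some distance $r_i>0$. The set
\[
U_i=\{x\in\R^d:\dist(x,K_i)<r_i\}
\]
contains $K_i$ and misses $T_i$, as required.

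For $j\ne i$ we have $x_j\in T_j\subseteq U_i$. Hence
\[
\dist(x_i,K_i)=r_i\qquad\text{and}\qquad\dist(x_j,K_i)<r_i\quad(j\ne i),
\]
and in particular $x_1,\dots,x_m$ are distinct. Let $z$ be a convex combination of them with at least two nonzero coefficients. The distance to a convex set is a convex function, so $\dist(z,K_i)<r_i$ for every $i$. Thus $z$ lies in every $U_i$, and therefore $z\notin S$.
\end{proof}

\section{Helly numbers for differences of lattices}\label{sec:diff}

\subsection{Any number of sublattices}

The main theorem is now immediate.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $S=\Z^d\setminus(L_1\cup\dots\cup L_k)$. Label each point of $S$ by the parities of its $d$ coordinates and by the $k$ colors that Lemma \ref{lem:color} gives it for $L_1,\dots,L_k$. If two points have the same label, their midpoint lies in $\Z^d$ and in no $L_i$, so it lies in $S$. The points of an empty set therefore have distinct labels. There are $2^{d+k}$ labels, so $h(S)\le2^{d+k}$ by Lemma \ref{lem:empty}.
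\end{proof}

The constant $2^k$ cannot be lowered, even for untranslated sublattices of full rank. To see this we take a standard configuration of $2^{n+1}-2$ lattice points around the origin (one of the same size appears in \cite{ABDL}) and form products, as Conforti and Di Summa do in \cite{CD}.

\begin{example}\label{ex:sharp}
Let $n,k\ge1$, and put
\[
S_0=\Z^n\setminus2\Z^n,\qquad V=\bigl(\{0,1\}^n\cup\{0,-1\}^n\bigr)\setminus\{0\}.
\]
Suppose that $z\in S_0$ is a convex combination, with positive coefficients, of some points of $V$. We claim that all of these points equal $z$. The inequalities $\abs{z_i}\le1$ and $\abs{z_i-z_j}\le1$ hold because they hold on $V$. As $z$ is a nonzero integer vector, they force $z\in V$. By symmetry we may assume that $z\in\{0,1\}^n$, with $z_i=1$ for some $i$. Every point in the combination then has $i$-th coordinate $1$, so it lies in $\{0,1\}^n$. Since $z$ is a vertex of the unit cube, the claim follows.

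Now let $d=nk$ and $S=S_0^k$. Then $S=\Z^d\setminus(L_1\cup\dots\cup L_k)$, where $L_i$ is the sublattice of vectors whose $i$-th block of $n$ coordinates lies in $2\Z^n$. The claim, applied to each block, shows that $X=V^k$ is empty in $S$. Consequently $S\cap\conv(X\setminus\{x\})=X\setminus\{x\}$ for each $x\in X$. So the $\abs X$ convex sets $\conv(X\setminus\{x\})$ have no common point in $S$, while every proper subfamily has one. This gives
\[
h(S)\ge\abs X=(2^{n+1}-2)^k=(1-2^{-n})^k\,2^k\,2^d.
\]
Letting $n\to\infty$, we see that a bound $C_k2^d$ valid for all $d$ must have $C_k\ge2^k$.
\end{example}

\subsection{One sublattice}

When $k=1$, two of the labels can be saved.

\begin{proof}[\bf Proof of Theorem \ref{thm:one}]
Let $X$ be empty in $\Z^d\setminus L$. If no two points of $X$ are congruent modulo $2$, then $\abs X\le2^d\le2^{d+1}-2$. Otherwise two of them have an integer midpoint $z$, and $z\in L$ because $X$ is empty.

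No $x\in X$ is congruent to $z$ modulo $2$. Indeed, $w=\frac12(x+z)$ would then be an integer point and a convex combination of $X$ with at least two nonzero coefficients. This would give $w\in L$, and so $x=2w-z\in L$, which is false. Thus $X$ meets at most $2^d-1$ classes modulo $2$. By the proof of Theorem \ref{thm:main} it has at most two points in each, so again $\abs X\le2^{d+1}-2$.

Lemma \ref{lem:empty} now gives the upper bound, and Example \ref{ex:sharp} with $k=1$ gives equality for $L=2\Z^d$.
\end{proof}

We close with a question. For $k\ge2$ and $d$ a multiple of $k$, the largest Helly number of a set as in Theorem \ref{thm:main} lies between $(1-2^{-d/k})^k\,2^{d+k}$ and $2^{d+k}$. What is its exact value?

\end{document}
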